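\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cN{\mathcal N}
\def\Q{{\bf Q}}
\def\RP{{\bf RP}}
\def\NRP{{\bf NRP}}
\def\ep{\epsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[Characteristic factors along cubes at every point]{Topological characteristic factors along cubes\\ at every point of a minimal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a minimal action of an arbitrary group, we show that the orbit closure of every diagonal point under the face group of dimension $d$ is determined by the maximal factor of order $d-1$, and that it is saturated after an almost one to one modification. Saturation was known on a residual set of points. Answering a question of Cai and Shao, we show that the residual statement holds for all minimal systems without any modification if and only if $d\le 2$. For $\Z$-actions we extend the pointwise theorem to all systems of pairwise independent linear forms, with the optimal pro-nilfactor in each coordinate.
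\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Cai and Shao \cite{CS}: after passing to proximal extensions, pro-nilfactors control the cubes based at a generic point of a minimal system. We remove the restriction to generic points, decide when the extensions are needed, and treat general linear configurations.

\subsection{Characteristic factors in ergodic theory}

A factor of a measure preserving system is characteristic for a multiple ergodic average if the limit does not change when each function is replaced by its conditional expectation on that factor. The idea goes back to Furstenberg \cite{F77}. Host and Kra \cite{HK05} proved that a $(d-1)$-step pro-nilfactor is characteristic both for $d$-dimensional cubes and for progressions of length $d+1$.

For general linear forms $\psi_1,\ldots,\psi_k$, the correct step is governed by the linear relations among the powers $\psi_1^{s+1},\ldots,\psi_k^{s+1}$. See Leibman \cite{L10} for nilsystems, and Gowers and Wolf \cite{GW}, Green and Tao \cite{GT} and Altman \cite{Al1} for the corresponding notion of \emph{true complexity} in additive combinatorics.

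\subsection{Topological characteristic factors}

In topological dynamics the role of conditional expectation is played by saturation. A set $L$ is \emph{$\pi$-saturated} if $L=\pi^{-1}(\pi(L))$. Glasner \cite{G94} introduced this point of view for arithmetic progressions. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that the maximal $\infty$-step pro-nilfactor is characteristic for progressions up to almost one to one extensions, and Ye and Yu \cite{YY} reduced the step to the optimal finite one. For polynomials and products of systems see \cite{GKLMRR,WY} and the references there.

We now turn to cubes. Let $(X,G)$ be a minimal system and let $\F^{[d]}$ be the face group (see Section 2). Write the orbit closure of $x^{[d]}=(x,\ldots,x)\in X^{2^d}$ as
$$\overline{\F^{[d]}}(x^{[d]})=\{x\}\times F_x .$$
For a single homeomorphism $T$,
$$F_x=\overline{\{(T^{{\bf n}\cdot\ep}x)_{\ep\in\{0,1\}^d\setminus\{{\bf 0}\}}:{\bf n}\in\Z^d\}}.$$
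Let $Z_{d-1}=X/\NRP^{[d-1]}(X)$ be the maximal factor of order $d-1$. For $G=\Z$ it is the maximal $(d-1)$-step pro-nilfactor. A product of copies of a map $\pi$ will again be denoted by $\pi$.

\begin{de}\cite{CS}
A factor $\pi:X\to Y$ is a \emph{topological cubic characteristic factor of order $d$} if $F_x$ is $\pi$-saturated for all $x$ in a dense $G_\delta$ subset of $X$.
\end{de}

For $G=\Z$, Cai and Shao \cite[Theorem 1.7]{CS} proved that $Z_{d-1}$ has this property once $X$ and $Z_{d-1}$ are replaced by suitable proximal extensions. They asked whether the extensions can be omitted \cite[Question 1.9]{CS}. \'Alvarez and Donoso \cite{AD} weakened the hypothesis on the factor map in the underlying saturation result from RIC to open. \'Alvarez \cite{A} proved the theorem for arbitrary groups, with almost one to one extensions.

These results concern a residual set of points. The set $F_x$ is identified with the set of all dynamical cubes based at $x$, and this identification can fail at exceptional points \cite{TY}. Saturation at every point was known for distal systems \cite{CS} and for weakly mixing systems \cite{SY}.

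\subsection{Main results of the paper}

The following notion allows us to state results about the original system, with no extension. The use of interiors of images follows \cite{GKLMRR}.

\begin{de}\label{de-ess}
Let $\pi_i:X_i\to Y_i$, $1\le i\le k$, be factor maps of minimal systems and let $\pi=\pi_1\times\cdots\times\pi_k$. A closed set $L\subset\prod_i X_i$ is \emph{essentially $\pi$-saturated} if for all open sets $U_i\subset X_i$,
$$L\cap\prod_i U_i\neq\emptyset\quad\Longleftrightarrow\quad \pi(L)\cap\prod_i\intr\pi_i(U_i)\neq\emptyset .$$
\end{de}

Such a set is determined by its image, and it is saturated if the maps $\pi_i$ are open (Lemma \ref{lem-ess}). Our first result is the following.

\begin{thm}\label{thm-A}
Let $G$ be any group, let $\pi:(X,G)\to(Y,G)$ be a factor map of minimal systems and let $d\in\N$. Then $F_x$ is essentially $\pi$-saturated for \emph{every} $x\in X$ if and only if $R_\pi\subset\NRP^{[d-1]}(X)$, that is, if and only if $X\to Z_{d-1}$ factors through $\pi$.
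\end{thm}

\begin{cor}\label{cor-A}
Let $(X,G)$ be minimal, let $d\in\N$ and let $\pi:X\to Z_{d-1}$ be the factor map.
\begin{enumerate}
\item There is a commutative diagram of minimal systems
$$\begin{CD}
X @<{\theta'}<< X'\\
@V{\pi}VV @VV{\pi'}V\\
Z_{d-1} @<{\theta}<< Y'
\end{CD}$$
with $\theta,\theta'$ almost one to one, such that $F_x$ is $\pi'$-saturated for every $x\in X'$.
\item If $\pi$ is open, then for every $x\in X$ the set $F_x$ is $\pi$-saturated, and $\{x\}\times F_x$ is the set $\Q^{[d]}[x]$ of all dynamical cubes based at $x$.
\end{enumerate}
\end{cor}

The second result answers the question of Cai and Shao. It also shows that the diagram in Corollary \ref{cor-A} cannot be omitted for any $d\ge2$.

\begin{thm}\label{thm-B}\
\begin{enumerate}
\item If $d\le2$, then for every minimal system $(X,G)$ the factor $Z_{d-1}$ is a topological cubic characteristic factor of order $d$.
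\item Let $(X,T)$ be a Sturmian system and let $\pi:X\to Z_{d-1}$ be the factor map. If $d\ge3$, there is no point $x$ for which $F_x$ is $\pi$-saturated. If $d=2$, there is a point $x$ for which $F_x$ is not $\pi$-saturated.
\end{enumerate}
\end{thm}

For $\Z$-actions we can go beyond cubes and beyond diagonal points. Let $k\ge2$ and let $\psi_1,\ldots,\psi_k:\Z^m\to\Z$ be pairwise linearly independent linear forms. Define
$$s_i=\min\big\{s\ge1:\ \psi_i^{s+1}\notin{\rm span}\{\psi_j^{s+1}:j\neq i\}\big\}.$$
These numbers are finite (see Section 4). Given minimal systems $(X_i,T_i)$, let $\Z^m$ act on $\prod_iX_i$ by
$$S_{\bf n}=T_1^{\psi_1({\bf n})}\times\cdots\times T_k^{\psi_k({\bf n})}.$$

\begin{thm}\label{thm-C}
In this setting, let $\pi_i:X_i\to Y_i$ be factor maps with $R_{\pi_i}\subset\NRP^{[s_i]}(X_i)$.
\begin{enumerate}
\item Every minimal subset of $\prod_iX_i$ is essentially $\pi$-saturated.
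\item Suppose that $Y_i=Z_{s_i}(X_i)$ for all $i$. Let ${\bf x}\in\prod_iX_i$ be any point and let $U_i\subset X_i$ be open. If the orbit of $\pi({\bf x})$ meets $\prod_i\intr\pi_i(U_i)$, then $\{{\bf n}:S_{\bf n}{\bf x}\in\prod_iU_i\}$ is syndetic. The orbit closure of ${\bf x}$ contains exactly one minimal set. If the maps $\pi_i$ are open, the orbit closure is itself minimal and $\pi$-saturated.
\item If $s_i\ge2$, then (1) becomes false in general when $s_i$ is replaced by $s_i-1$.
\end{enumerate}
\end{thm}

For the forms ${\bf n}\cdot\ep$, $\ep\neq{\bf 0}$, with $d\ge2$, every $s_i$ equals $d-1$. Indeed, the alternating sum of their $(d-1)$-th powers vanishes, while their $d$-th powers are independent, as one sees from the supports of the monomials. The forms $n_1+jn_2$, $0\le j\le d$, also have $s_i=d-1$, and (1) then contains the saturation of the space of arithmetic progressions from \cite{GHSWY,YY}. If all the $X_i$ are weakly mixing, (2) says that the action on $\prod_i X_i$ is minimal.

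\section{Preliminaries}

\subsection{Topological dynamical systems}

A \emph{system} $(X,G)$ is an action of a discrete group $G$ by homeomorphisms of a compact metric space $X$. We write $(X,T)$ when $G=\Z$. Products carry the maximum metric. For a factor map $\pi$ we put $R_\pi=\{(x,y):\pi(x)=\pi(y)\}$.

We use the following standard facts, for which see \cite{Vr}. A factor map of minimal systems is \emph{semi-open}: images of nonempty open sets have nonempty interior. Hence preimages of nowhere dense sets are nowhere dense. A factor map of minimal distal systems is open, and every orbit closure in a distal system is minimal. An almost one to one extension of minimal systems is proximal. Finally, every factor map $\pi:X\to Y$ of minimal systems has an \emph{O-diagram}: there are minimal almost one to one extensions $\theta':X'\to X$ and $\theta:Y'\to Y$, and an open factor map $\pi':X'\to Y'$, with $\pi\theta'=\theta\pi'$.

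\subsection{Essentially saturated sets}

Let $\pi:X\to Y$ be a factor map of minimal systems. For an open set $U\subset X$ put
$$\wt U=\pi^{-1}(\intr\pi(U)).$$
Then $\wt{gU}=g\wt U$, and each point of $\wt U$ has the same image as some point of $U$. By semi-openness, the open set $U\cap\wt U$ is dense in $U$. So $U\setminus\wt U$ is nowhere dense, and $\intr\pi(U)$ is dense in $\pi(U)$.

\begin{lem}\label{lem-ess}
Let $\pi_i$, $\pi$ and $L$ be as in Definition \ref{de-ess}, with $L$ any closed set.
\begin{enumerate}
\item Two essentially saturated sets with the same image are equal. If all $\pi_i$ are open, an essentially saturated set is saturated.
\item Suppose that the coordinate maps $L\to X_i$ are semi-open. If the sets $E_i\subset X_i$ are nowhere dense, then $\{{\bf x}\in L:x_i\notin E_i\text{ for all }i\}$ is dense in $L$. Consequently $L$ is essentially saturated provided that, for all open $U_i$,
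\begin{equation}\label{eq-lift}
L\cap\prod_i\wt U_i\neq\emptyset\quad\Longrightarrow\quad L\cap\prod_iU_i\neq\emptyset .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) A closed set is determined by the open boxes that it meets. If the $\pi_i$ are open and $\pi({\bf x})\in\pi(L)$, then every open box around ${\bf x}$ meets $L$, so ${\bf x}\in L$.

(2) The preimage of $\overline{E_i}$ in $L$ is closed with empty interior, which proves the first claim. Taking $E_i=U_i\setminus\wt U_i$ gives the implication $\Rightarrow$ of Definition \ref{de-ess}. The other implication is \eqref{eq-lift}.
\end{proof}

\subsection{Cubes and faces}

Let $V_d=\{0,1\}^d$ and $X^{[d]}=X^{V_d}$. We write a point of $X^{[d]}$ as $({\bf x}',{\bf x}'')$, where ${\bf x}',{\bf x}''\in X^{[d-1]}$ are its restrictions to the \emph{lower face} $\{\ep_d=0\}$ and the \emph{upper face} $\{\ep_d=1\}$. The same notation is used in $G^{[d]}$.

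For $t\in G$ and a facet $\alpha=\{\ep:\ep_i=a\}$, let $t^{(\alpha)}\in G^{[d]}$ be equal to $t$ on $\alpha$ and to $e$ elsewhere. The \emph{cube group} $\G^{[d]}$ is generated by all the $t^{(\alpha)}$, and the \emph{face group} $\F^{[d]}$ by those with $a=1$. The diagonal elements $t^{[d]}$ normalize $\F^{[d]}$ and generate $\G^{[d]}$ together with it. Therefore
\begin{equation}\label{eq-face}
\F^{[d]}=\{g\in\G^{[d]}:g_{\bf 0}=e\}.
\end{equation}
The set of \emph{dynamical cubes} is
$$\Q^{[d]}=\overline{\{gx^{[d]}:g\in\G^{[d]},\ x\in X\}},$$
and $\Q^{[d]}[x]=\{{\bf x}\in\Q^{[d]}:x_{\bf 0}=x\}$. The set $\Q^{[d]}$ is invariant under all symmetries of $V_d$, and $F_x$ is invariant under permutations of the $d$ axes.

\subsection{Regionally proximal relations of higher order}

Following Glasner, Gutman and Ye \cite{GGY}, put
$$\NRP^{[d]}(X)=\{(x,y):(x,y,\ldots,y)\in\Q^{[d+1]}\}.$$
Thus $\NRP^{[0]}(X)=X\times X$ when $X$ is minimal. For minimal $\Z$-systems, $\NRP^{[d]}$ is the relation $\RP^{[d]}$ of \cite{HKM,SY}.

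\begin{thm}[\cite{GGY}; \cite{SY} for $G=\Z$]\label{thm-GGY}
Let $(X,G)$ be minimal and let $d\in\N$.
\begin{enumerate}
\item For each $x\in X$, the set $\overline{\F^{[d]}}(x^{[d]})$ is $\F^{[d]}$-minimal, and it is the only $\F^{[d]}$-minimal subset of $\Q^{[d]}[x]$.
\item $\NRP^{[d]}(X)$ is a closed invariant equivalence relation containing $\NRP^{[d+1]}(X)$ and all proximal pairs. A pair $(x,y)$ belongs to it if and only if $(x,y,\ldots,y)\in\overline{\F^{[d+1]}}(x^{[d+1]})$.
\item A factor map $X\to Y$ sends $\NRP^{[d]}(X)$ onto $\NRP^{[d]}(Y)$.
\item $X/\NRP^{[1]}(X)$ is a compact abelian group on which $G$ acts by translations.
\end{enumerate}
\end{thm}

We write $Z_d(X)=X/\NRP^{[d]}(X)$ and $Z_\infty(X)=X/\bigcap_d\NRP^{[d]}(X)$. By (2) and (3), these systems are distal.

\subsection{Nilmanifolds and nilsystems}\label{ss-nil}

This subsection is used only in Section 4. An \emph{$s$-step nilsystem} is a translation on a compact quotient $H/\Lambda$ of an $s$-step nilpotent Lie group by a discrete subgroup. On each of its minimal subsets $\NRP^{[s]}$ is trivial \cite{HKM}. For minimal $(X,T)$, the system $Z_\infty(X)$ is an inverse limit of minimal nilsystems \cite[Theorem 3.6]{DDMSY}.

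Let $H$ be a connected, simply connected nilpotent Lie group with a lattice $\Lambda$. The $\mathbb Q$-span of $\log\Lambda$ is a rational structure on the Lie algebra $\mathfrak h$. If $\mathfrak b$ is a rational subalgebra, then $\exp\mathfrak b$ meets $\Lambda$ in a lattice and has a closed orbit through the point $\Lambda\in H/\Lambda$. See \cite[Chapter 5]{CG}. We need two further facts.
\begin{itemize}
\item[(N1)] Every nilsystem is isomorphic to a subsystem of a translation on $H/\Lambda$ with $H$ connected and simply connected \cite[1.11]{L05}.
\item[(N2)] For such $H$ and a connected Lie subgroup $P\subset H$, the closure of the $P$-orbit of the point $\Lambda$ is its orbit under $\exp\mathfrak r$, for some rational subalgebra $\mathfrak r$ with $P\subset\exp\mathfrak r$. This is the nilpotent case of \cite{R}.
\end{itemize}

\section{Topological characteristic factors along cubes}

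In this section we prove Theorem \ref{thm-A}, Corollary \ref{cor-A} and Theorem \ref{thm-B}. We first describe a family of upper faces that can be attached to one fixed lower face of $\overline{\F^{[d]}}(x^{[d]})$. We then show that such a family can be made to approximate any finite part of a fibre at one vertex, while the other vertices barely move. Minimality transports this property to all of $F_x$.

\subsection{Upper faces over a fixed lower face}

Let $(X,G)$ be minimal and let $d\ge2$. Write $\G=\G^{[d-1]}$, and let $\cN$ be the smallest normal subgroup of $\G$ that contains all diagonal elements $t^{[d-1]}$. Then
\begin{equation}\label{eq-G}
\G^{[d]}=\{(g,g')\in\G\times\G:\ g\cN=g'\cN\}.
\end{equation}
Indeed, the right side is a group containing the generators of $\G^{[d]}$. Conversely, $\G^{[d]}$ contains $(g,g)$ for all $g\in\G$ and $(e,t^{[d-1]})$ for all $t\in G$, so it contains $\{e\}\times\cN$.

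By minimality, the set
$$\Omega=\overline{\cN x^{[d-1]}}\subset X^{[d-1]}$$
contains the whole diagonal, so it does not depend on $x$. As $\cN$ is normal, each translate $g\Omega$, $g\in\G$, is $\cN$-invariant and depends only on the coset $g\cN$. If $G$ is abelian, $\Omega$ is just the diagonal.

\begin{lem}\label{lem-fibre}
For every $x\in X$ and $g\in\G$ there is ${\bf a}\in X^{[d-1]}$ such that
$$\{{\bf a}\}\times g\Omega\subset\overline{\F^{[d]}}(x^{[d]}).$$
\end{lem}

\begin{proof}
Multiplying $g$ by a diagonal element, we may assume that $g_{\bf 0}=e$. By \eqref{eq-face} and \eqref{eq-G}, $(g,gh)\in\F^{[d]}$ for all $h\in\cN$. Take ${\bf a}=gx^{[d-1]}$.
\end{proof}

Fix a vertex $\omega\in V_{d-1}$. For $U,V\subset X$, let $[U,V]\subset X^{[d-1]}$ be the box with $U$ at the vertex $\omega$ and $V$ at all other vertices. The next lemma is the main step. Composing group elements along shrinking open sets is a device also used in \cite[Lemma 3.1]{CS}. Here a single translate of $\Omega$ has to serve several open sets at once.

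\begin{lem}\label{lem-key}
Let $V=U_0,U_1,\ldots,U_k$ be nonempty open subsets of $X$. Suppose that for each $j$, every point of $V$ is $\NRP^{[d-1]}$-related to a point of $U_j$. Then there is $g\in\G$ such that
$$g\Omega\cap[U_j,V]\neq\emptyset\qquad\text{for all }0\le j\le k .$$
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ take $g=e$. Now let $k\ge1$ and suppose that $g\Omega$ meets $[U_j,V]$ for all $j<k$.

For each $j<k$ there are $g_j\in g\cN$ and $a_j\in X$ with $g_ja_j^{[d-1]}\in[U_j,V]$. Replacing $g_j$ by $g_j(t^{-1})^{[d-1]}$ and $a_j$ by $ta_j$, where $t=(g_j)_\omega$, we may assume that $(g_j)_\omega=e$. Choose open neighbourhoods $W_j$ of $a_j$ with
\begin{equation}\label{eq-W}
g_jW_j^{[d-1]}\subset[U_j,V]\qquad(0\le j<k).
\end{equation}
In particular $a_0\in W_0\subset V$. By minimality there are $t_j\in G$, with $t_0=e$, such that $t_ja_0\in W_j$. Put $W=\bigcap_{j<k}t_j^{-1}W_j$. This is an open neighbourhood of $a_0$ contained in $W_0$.

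Pick $y\in U_k$ related to $a_0$. By the symmetry of $\Q^{[d]}$, the point with $y$ at the vertex $(\omega,0)$ and $a_0$ elsewhere lies in $\Q^{[d]}$. Hence there are $(h,h')\in\G^{[d]}$ and $b\in X$ with
$$hb^{[d-1]}\in[U_k,W],\qquad h'b^{[d-1]}\in W^{[d-1]} .$$
By \eqref{eq-G} we have $h\Omega=h'\Omega$, so $h\Omega$ meets both $[U_k,W]$ and $W^{[d-1]}$. Since $h\Omega$ is invariant under $t_j^{[d-1]}\in\cN$, it also meets $W_j^{[d-1]}$ for each $j<k$.

We claim that $gh$ has the required property. Since $\cN$ is normal, $gh\Omega=g_jh\Omega$ for every $j<k$. By \eqref{eq-W}, this set meets $[U_j,V]$ for $j<k$. It also meets $g_0[U_k,W]$. The latter set lies in $[U_k,V]$, because $(g_0)_\omega=e$ and $(g_0)_\ep W\subset(g_0)_\ep W_0\subset V$ for $\ep\ne\omega$.
\end{proof}

\subsection{Saturation at every point}

In the next statement, $U\times B$ denotes the subset of $X^{[d]}$ with $U$ at a distinguished vertex and $B$ at the remaining ones.

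\begin{prop}\label{prop-vertex}
Let $d\ge2$ and let $\pi:X\to Y$ be a factor map of minimal systems with $R_\pi\subset\NRP^{[d-1]}(X)$. Let $x\in X$ and $M=\overline{\F^{[d]}}(x^{[d]})$. Fix a vertex $\xi\neq{\bf 0}$, an open set $U\subset X$ and an open set $B\subset X^{V_d\setminus\{\xi\}}$. If $M$ meets $\wt U\times B$, then $M$ meets $U\times B$.
\end{prop}

\begin{proof}
After permuting the axes we may assume that $\xi=(\omega,1)$ with $\omega\in V_{d-1}$. Since $M$ is minimal, there are $f_1,\ldots,f_l\in\F^{[d]}$ such that the sets $f_j(\wt U\times B)$ cover $M$. Write
$$f_j(U\times B)=U_j\times B_j,\qquad\text{so that}\qquad f_j(\wt U\times B)=\wt U_j\times B_j .$$
Choose $\delta>0$ such that every $\delta$-ball of $X^{[d]}$ centred in $M$ lies in one of the sets $\wt U_j\times B_j$.

Take a nonempty open set $V\subset X$ of diameter less than $\delta$. Shrinking it at most $l$ times, we may assume that for each $j$ either $V\subset\wt U_j$ or $V\cap\wt U_j=\emptyset$. Let $J$ be the set of indices of the first kind. If $j\in J$, then every point of $V$ has the same image as a point of $U_j$, and so is $\NRP^{[d-1]}$-related to it. By Lemmas \ref{lem-key} and \ref{lem-fibre}, $M$ contains points
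$${\bf p}\in\{{\bf a}\}\times[V,V]\qquad\text{and}\qquad{\bf p}^{j}\in\{{\bf a}\}\times[U_j,V]\quad(j\in J)$$
with a common lower face ${\bf a}$.

Let $j$ be such that the $\delta$-ball around ${\bf p}$ lies in $\wt U_j\times B_j$. Then $p_\xi\in V\cap\wt U_j$, so $j\in J$. At every vertex other than $\xi$, the coordinates of ${\bf p}^j$ and ${\bf p}$ are at distance less than $\delta$. Hence ${\bf p}^j\in U_j\times B_j$, and $f_j^{-1}{\bf p}^j\in M\cap(U\times B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
For $d=1$ we have $F_x=X$, and both conditions hold. Let $d\ge2$ and suppose that $R_\pi\subset\NRP^{[d-1]}(X)$. Each coordinate map $F_x\to X$ is a factor map of minimal $\F^{[d]}$-systems, so it is semi-open. Applying Proposition \ref{prop-vertex} at each of the $2^d-1$ nonzero vertices in turn gives \eqref{eq-lift} for $L=F_x$. By Lemma \ref{lem-ess}, $F_x$ is essentially saturated.

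Conversely, suppose that all the sets $F_x$ are essentially saturated, and let $\pi(x)=\pi(y)$. Both $F_x$ and $F_y$ have image $F_{\pi(x)}$, so they are equal. Thus $(y,\ldots,y)\in F_x$, which gives $(x,y)\in\NRP^{[d-1]}(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-A}]
We may assume that $d\ge2$.

(1) Take the O-diagram of $\pi$. By Theorem \ref{thm-A} and Lemma \ref{lem-ess}, it suffices to check that $R_{\pi'}\subset\NRP^{[d-1]}(X')$, which is done as in \cite{CS}. If $(x_1,x_2)\in R_{\pi'}$, then $(\theta'x_1,\theta'x_2)\in\NRP^{[d-1]}(X)$. This pair lifts to a pair $(y_1,y_2)\in\NRP^{[d-1]}(X')$. Each $x_i$ is proximal to $y_i$, so $(x_1,x_2)\in\NRP^{[d-1]}(X')$ by Theorem \ref{thm-GGY}(2).

(2) Saturation follows from Theorem \ref{thm-A} and Lemma \ref{lem-ess}. Let $z=\pi(x)$. As $Z_{d-1}$ is distal, $\Q^{[d]}[z]$ is a union of $\F^{[d]}$-minimal sets. By Theorem \ref{thm-GGY}(1) it equals $\{z\}\times F_z$. Therefore
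$$\{x\}\times F_x\subset\Q^{[d]}[x]\subset\{x\}\times\pi^{-1}(F_z)=\{x\}\times F_x .\qedhere$$
\end{proof}

\subsection{Removing the extensions when $d\le 2$}

\begin{proof}[Proof of Theorem \ref{thm-B}(1)]
The case $d=1$ is trivial. Let $d=2$ and let $\pi:X\to Z=Z_1$ be the factor map. By Theorem \ref{thm-GGY}(4),
$$F_z=\{(z_1,z_2,z_3)\in Z^3:z_1+z_2-z_3=z\}.$$
Fix a countable base of $X$. For each triple ${\bf U}=(U_1,U_2,U_3)$ of basic sets, consider the open set
$$W_{\bf U}=\intr\pi(U_1)+\intr\pi(U_2)-\intr\pi(U_3)\subset Z .$$
By Theorem \ref{thm-A}, $F_x$ meets $U_1\times U_2\times U_3$ if and only if $\pi(x)\in W_{\bf U}$. The boundary $\partial W_{\bf U}$ is closed and nowhere dense, so
$$X_0=X\setminus\bigcup_{\bf U}\pi^{-1}(\partial W_{\bf U})$$
is a dense $G_\delta$ set.

Let $x\in X_0$ and let $(x_1,x_2,x_3)$ be any point over $F_{\pi(x)}$. Let $U_j$ be basic neighbourhoods of the $x_j$. Since $\pi(x_j)\in\overline{\intr\pi(U_j)}$, we get
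$$\pi(x)=\pi(x_1)+\pi(x_2)-\pi(x_3)\in\overline{W_{\bf U}} .$$
As $x\in X_0$, it follows that $\pi(x)\in W_{\bf U}$. Thus $F_x$ meets $U_1\times U_2\times U_3$. The neighbourhoods were arbitrary, so $(x_1,x_2,x_3)\in F_x$.
\end{proof}

\subsection{A counterexample when $d\ge3$}

It was observed in \cite{CS}, using \cite{DDMSY}, that the set of all cubes of a Sturmian system is not saturated. For $d\ge3$ this obstruction already occurs on a face that avoids the base vertex, so no choice of base point can remove it.

Let $\alpha\in(0,1)$ be irrational and let $\T=\R/\Z$. The coding of $t\in\T$ is the sequence whose $n$-th entry is $0$ if $t+n\alpha\in[0,1-\alpha)$ and $1$ otherwise. Let $X\subset\{0,1\}^\Z$ be the closure of the set of codings, with the shift $T$. This is a minimal almost one to one extension $\pi:X\to\T$ of the rotation by $\alpha$. Over a point $t\notin\Z\alpha$ lies only the coding of $t$. Over $0$ lie two points $x^+$ and $x^-$, with $x^+_0=0$ and $x^-_0=1$. As $\pi$ is proximal and $\T$ is a rotation, Theorem \ref{thm-GGY} gives $Z_{d-1}=\T$ for all $d\ge2$.

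\begin{proof}[Proof of Theorem \ref{thm-B}(2)]
We first check that
\begin{equation}\label{eq-St}
(x^+,x^-,x^-,x^+)\notin\Q^{[2]}.
\end{equation}
Fix $0<\eta<\min\{\alpha,1-\alpha,1/4\}$ and let
$$U^\pm=\{y\in X:y_0=x_0^\pm,\ \pi(y)\in(-\eta,\eta)\}.$$
If \eqref{eq-St} fails, there are $a,b\in\Z$ and a nonempty open set of points $y$ with $y,T^{a+b}y\in U^+$ and $T^ay,T^by\in U^-$. Choose such a $y$ with $t=\pi(y)\notin\Z\alpha$. Then, modulo $1$, the points $t$ and $t+(a+b)\alpha$ lie in $(0,\eta)$, while $t+a\alpha$ and $t+b\alpha$ lie in $(-\eta,0)$. The sum of the first two minus the sum of the last two is $0$, but it also lies in $(0,4\eta)$ modulo $1$. This is a contradiction.

For $d=2$, \eqref{eq-St} shows that $(x^-,x^-,x^+)\notin F_{x^+}$, although this point lies over $(0,0,0)\in F_0$.

Now let $d\ge3$ and let $x\in X$ be arbitrary. Define ${\bf y}\in X^{[d]}$ as follows. Put $x$ at every vertex of the lower face. Put $(x^+,x^-,x^-,x^+)$ on the two-dimensional face
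$$\beta=\{\ep:\ep_d=1,\ \ep_i=0\text{ for }2<i<d\},$$
and put $x^+$ at the remaining vertices. Then $\pi({\bf y})$ equals $\pi(x)$ on the lower face and $0$ on the upper face, so $\pi({\bf y})\in\overline{\F^{[d]}}(\pi(x)^{[d]})$. On the other hand, every point of $\overline{\F^{[d]}}(x^{[d]})$ restricts on $\beta$ to a point of $\Q^{[2]}$. By \eqref{eq-St}, ${\bf y}\notin\overline{\F^{[d]}}(x^{[d]})$. Hence $F_x$ is not saturated.
\end{proof}

\section{Topological characteristic factors along linear forms}

In this section we prove Theorem \ref{thm-C}, and we keep its notation. As in \cite{YY}, the proof has two stages: a reduction to $Z_\infty$, and a lowering of the step inside pro-nilsystems. Both stages must now work for an arbitrary minimal subset of the product.

We start with three observations. First, the numbers $s_i$ are finite. For $j\ne i$ choose $w_j\in\ker\psi_j\setminus\ker\psi_i$. If $t\ge k-1$ and $\sum_jc_j\psi_j^t=0$, then differentiating once in each direction $w_j$ gives $c_i=0$.

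Second, for every $t\ge s_i+1$,
\begin{equation}\label{eq-mono}
\psi_i^t\notin{\rm span}\{\psi_j^t:j\ne i\}.
\end{equation}
Otherwise we could differentiate $t-s_i-1$ times in a direction outside $\ker\psi_i$ and contradict the definition of $s_i$.

Third, if $M\subset\prod_iX_i$ is minimal, then the coordinate maps $M\to X_i$ are semi-open. Indeed, the image of $M$ is a $T_i^q$-minimal set, where $q\Z=\psi_i(\Z^m)\neq\{0\}$. Such a set is open, because finitely many of its translates partition $X_i$.

\subsection{Reduction to $Z_\infty$}

Let $\sigma_i:X_i\to Z_\infty(X_i)$ be the factor maps. As in \cite{GHSWY}, we combine a multiple recurrence theorem with the recurrence properties of regionally proximal pairs.

\begin{lem}\label{lem-HJ}
Let $M\subset\prod_iX_i$ be minimal and let $U_i\subset X_i$ be open. If $M$ meets
$$\sigma_1^{-1}(\intr\sigma_1(U_1))\times U_2\times\cdots\times U_k,$$
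then $M$ meets $\prod_iU_i$. The same holds with any other index in place of $1$.
\end{lem}

\begin{proof}
Let $O$ be the intersection of $M$ with the displayed box, and let $K=\ker\psi_1$. The translates of a $K$-minimal subset of $M$ are $K$-minimal, and their union is dense in $M$. So some $K$-minimal set $P\subset M$ meets $O$. The first coordinate is constant on $P$; call it $x$. There is $x'\in U_1$ with $\sigma_1(x')=\sigma_1(x)$.

By pairwise independence, there are $q\in\N$ and vectors $v_j\in\ker\psi_j$, $2\le j\le k$, with $\psi_1(v_j)=q$. Put $v=v_2$ and $u_j=v-v_j$. Then
$$\psi_1(v)=q,\qquad u_j\in K,\qquad\psi_j(u_j)=\psi_j(v)\qquad(2\le j\le k).$$
Choose a finite set $C\subset K$ with $P\subset\bigcup_{c\in C}S_{-c}O$. By the Hales--Jewett theorem \cite{HJ}, there is $r$ such that every colouring of $\{2,\ldots,k\}^r$ with $|C|$ colours has a monochromatic combinatorial line.

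The pair $(x,x')$ lies in every $\NRP^{[d]}(X_1)$. By Theorem \ref{thm-GGY}(2), there are $qr$ integers such that each of their nonempty subsums $n$ satisfies $T_1^nx\in U_1$. Split them into $r$ blocks of size $q$. Each block has a nonempty subsum divisible by $q$. We obtain integers $h_1,\ldots,h_r$ such that
$$T_1^{qh_I}x\in U_1\quad\text{for every nonempty }I\subset\{1,\ldots,r\},\qquad\text{where }h_I=\sum_{l\in I}h_l .$$

Fix ${\bf p}_0\in P$. Colour a word $w\in\{2,\ldots,k\}^r$ by an element $c\in C$ such that
$$S_{c+h_1u_{w_1}+\cdots+h_ru_{w_r}}{\bf p}_0\in O .$$
A monochromatic line, with set of moving positions $I$, gives a point ${\bf p}\in P$ such that $S_{h_Iu_j}{\bf p}\in O$ for all $2\le j\le k$.

Consider the point $S_{h_Iv}{\bf p}\in M$. Its first coordinate is $T_1^{qh_I}x\in U_1$. For $j\ge2$, its $j$-th coordinate equals that of $S_{h_Iu_j}{\bf p}$, and so lies in $U_j$.
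\end{proof}

\subsection{Lowering the step in nilsystems}

The next proof is in the spirit of Leibman's description of diagonal orbits \cite{L10}. Working with a minimal rational subspace of the Lie algebra, in place of a filtration, is an idea found in Altman's treatment of non-flag systems \cite{Al2}.

\begin{lem}\label{lem-nil}
Suppose that all $(X_i,T_i)$ are minimal nilsystems. Let ${\bf x}\in\prod_iX_i$ and $(x_1,x_1')\in\NRP^{[s_1]}(X_1)$. Then $(x_1',x_2,\ldots,x_k)$ lies in the orbit closure $L$ of ${\bf x}$. The same holds with any other index in place of $1$.
\end{lem}

\begin{proof}
Put $s=s_1$. By (N1) we may assume that $X_i\subset H_i/\Lambda_i$, where $H_i$ is connected and simply connected, and that $T_i$ is the translation by $\exp A_i$ for some $A_i\in\mathfrak h_i$. After conjugating the lattices, we may also assume that $x_i$ is the point $\Lambda_i$.

Apply (N2) in the nilmanifold $\T^m\times\prod_iH_i/\Lambda_i$ to the connected abelian group
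$$\big\{\big(v,\exp(\psi_1(v)A_1),\ldots,\exp(\psi_k(v)A_k)\big):v\in\R^m\big\}.$$
We get a rational subalgebra $\mathfrak r\subset\R^m\oplus\bigoplus_i\mathfrak h_i$ that contains $(v,\psi_1(v)A_1,\ldots,\psi_k(v)A_k)$ for all $v$, and such that $(\exp\mathfrak r)(0,{\bf x})$ is the orbit closure of $(0,{\bf x})$ under this group. The fibre of this orbit closure over $0\in\T^m$ is $\{0\}\times L$, because a sequence in $\R^m$ that tends to $0$ modulo $\Z^m$ differs from an integer sequence by $o(1)$. Hence
\begin{equation}\label{eq-r}
(0,D,0,\ldots,0)\in\mathfrak r\quad\Longrightarrow\quad((\exp D)x_1,x_2,\ldots,x_k)\in L .
\end{equation}

Let $\mathfrak a$ be the smallest rational \emph{subspace} of $\R\oplus\bigoplus_i\mathfrak h_i$ containing $(1,A_1,\ldots,A_k)$. For $v\in\Z^m$, the linear map
$$\Theta_v(c,B_1,\ldots,B_k)=(cv,\psi_1(v)B_1,\ldots,\psi_k(v)B_k)$$
is rational. So $\Theta_v^{-1}(\mathfrak r)$ is a rational subspace containing $(1,A_1,\ldots,A_k)$, and therefore $\Theta_v(\mathfrak a)\subset\mathfrak r$.

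Let $t\ge s+1$, so that $t\ge2$, and let $B^1,\ldots,B^t\in\mathfrak a$. Write $D_i=[B_i^1,[B_i^2,\ldots,B_i^t]]$ for the iterated bracket of their $\mathfrak h_i$-components. Taking the iterated bracket of $\Theta_vB^1,\ldots,\Theta_vB^t$ gives
$$(0,\psi_1(v)^tD_1,\ldots,\psi_k(v)^tD_k)\in\mathfrak r\qquad(v\in\Z^m).$$
By \eqref{eq-mono} and duality, $(1,0,\ldots,0)$ is a linear combination of the vectors $(\psi_1(v)^t,\ldots,\psi_k(v)^t)$, $v\in\Z^m$. It follows that $(0,D_1,0,\ldots,0)\in\mathfrak r$.

Let $\mathfrak b\subset\mathfrak h_1$ be the Lie algebra generated by the projection of $\mathfrak a$. It is rational and contains $A_1$. The term $\mathfrak b_{s+1}$ of its lower central series is spanned by the brackets $D_1$ above, with $t\ge s+1$. Put $B=\exp\mathfrak b$ and $B_{s+1}=\exp\mathfrak b_{s+1}$. By \eqref{eq-r},
\begin{equation}\label{eq-B}
B_{s+1}x_1\times\{(x_2,\ldots,x_k)\}\subset L .
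\end{equation}

The orbit $Bx_1=B/\Gamma$, where $\Gamma=B\cap\Lambda_1$, is closed and $T_1$-invariant, so it contains $X_1$. Its factor $B/B_{s+1}\Gamma$ is a nilsystem of step at most $s$. Since $(x_1,x_1')\in\NRP^{[s]}(X_1)$, the two points have the same image in this factor. Thus $x_1'\in B_{s+1}x_1$, and \eqref{eq-B} completes the proof.
\end{proof}

Let $\rho_i:Z_\infty(X_i)\to Z_{s_i}(X_i)$ be the natural maps, and put $\sigma=\prod_i\sigma_i$ and $\rho=\prod_i\rho_i$.

\begin{cor}\label{cor-nil}
Every closed invariant set $L\subset\prod_iZ_\infty(X_i)$ is $\rho$-saturated.
\end{cor}

\begin{proof}
It suffices to change one coordinate at a time, say the first. Let ${\bf y}\in L$ and let $\rho_1(y_1')=\rho_1(y_1)$. The pair $(y_1,y_1')$ is the image of a pair in $\NRP^{[s_1]}(X_1)$. Write each $Z_\infty(X_i)$ as an inverse limit of minimal nilsystems $N_{i,l}$, $l\in\N$. By Theorem \ref{thm-GGY}(3) and Lemma \ref{lem-nil}, for every $l$ the image of $(y_1',y_2,\ldots,y_k)$ in $\prod_iN_{i,l}$ lies in the image of $L$. Since $L$ is closed, $(y_1',y_2,\ldots,y_k)\in L$.
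\end{proof}

\subsection{Proof of Theorem \ref{thm-C}}

(1) Let $M$ be minimal. By Lemma \ref{lem-ess} it is enough to prove \eqref{eq-lift}. So suppose that $M$ meets $\prod_i\wt U_i$, where $\wt U_i=\pi_i^{-1}(\intr\pi_i(U_i))$. Put
$$\tau_i=\rho_i\sigma_i,\qquad V_i=\intr\sigma_i(U_i),\qquad W_i=\rho_i(V_i).$$
The set $W_i$ is open, since $\rho_i$ is a factor map of minimal distal systems. As $V_i$ is dense in $\sigma_i(U_i)$ and $\tau_i$ factors through $\pi_i$, we have
$$\tau_i(\wt U_i)\subset\tau_i(U_i)\subset\overline{W_i}.$$
Apply Lemma \ref{lem-ess}(2) to the nowhere dense sets $\tau_i^{-1}(\partial W_i)$. It gives a point ${\bf x}\in M$ with $\tau_i(x_i)\in W_i$ for all $i$. By Corollary \ref{cor-nil}, $\sigma(M)$ meets $\prod_iV_i$, that is, $M$ meets $\prod_i\sigma_i^{-1}(V_i)$. Applying Lemma \ref{lem-HJ} to each coordinate in turn, we find that $M$ meets $\prod_iU_i$.

\medskip

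(2) Let $L$ be the orbit closure of ${\bf x}$. The action on $\prod_iZ_{s_i}(X_i)$ is distal, so $\pi(L)$ is minimal, and every minimal subset of $L$ has image $\pi(L)$. By (1) and Lemma \ref{lem-ess}(1), $L$ contains only one minimal set $M$.

If the orbit of $\pi({\bf x})$ meets $\prod_i\intr\pi_i(U_i)$, then $M$ meets $\prod_iU_i$ by (1). Every orbit in $L$ accumulates on all of $M$, so it enters $\prod_iU_i$. By compactness, finitely many translates of this box cover $L$, and so the set of visit times of ${\bf x}$ is syndetic.

If the $\pi_i$ are open, then $M=\pi^{-1}(\pi(L))\supset L$, so $L=M$ is saturated.

\medskip

(3) Let $s=s_i\ge2$. By the minimality of $s_i$, there are integers $c_j$ with $c_i\neq0$ and $\sum_jc_j\psi_j^s=0$. Fix an irrational $\alpha$, and let every $X_j$ be $\T^s$ with the map
$$(Ty)_l=\alpha+\sum_{a=1}^l\binom la y_a\qquad(1\le l\le s).$$
This is a minimal $s$-step affine nilsystem, and $T^n0=(n\alpha,n^2\alpha,\ldots,n^s\alpha)$. Its factor $Z_{s-1}$ is obtained by forgetting the last coordinate. Let $\pi_i$ be this factor map, which is open, and let $\pi_j$ be the identity for $j\ne i$.

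The orbit closure of the origin in $\prod_jX_j$ is minimal, and each of its points $(y^1,\ldots,y^k)$ satisfies $\sum_jc_jy^j_s=0$. The coordinate $y^i_s$ therefore cannot be changed freely, so this minimal set is not saturated. By Lemma \ref{lem-ess}(1), it is not essentially saturated. \qed

\begin{rem}
Pairwise independence cannot be dropped from Theorem \ref{thm-C}. Suppose that $a\psi_1=b\psi_2$ with nonzero integers $a,b$. Take a nontrivial minimal weakly mixing system $(X,T)$, and put $T_1=T^a$ and $T_2=T^b$. Both systems are minimal and have only trivial pro-nilfactors. Yet the orbit of a point with $x_1=x_2$ stays in the set $\{x_1=x_2\}$.
\end{rem}

\end{document}
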